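\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\ff{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\dd{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The cube of branched double covers is rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The branched double covers of the resolutions of a link diagram are the $0$-surgeries on the sublinks of one link in $S^3$, and each is a connected sum of copies of $S^1\times S^2$. We prove that this property and the mod $2$ linking matrix characterize that link up to isotopy. No symmetry is assumed, so we obtain a surgery characterization of branched double covers, and of those branched along alternating links. We also determine all linking matrices for which a link with this property exists. They correspond to the regular matroids that avoid fifteen minors: $R_{10}$, the seven graphs of the Petersen family, and their duals.
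\end{abstract}

\maketitle

\section{Introduction}

Let $\dd$ be a connected diagram of a link $L\subset S^3$, and let $\dd(I^*)$ be a resolution with one circle. The crossings leave behind arcs with ends on this circle, and these lift to a link $\LL(\dd,I^*)$ in its branched double cover, which is again $S^3$. Surgery with coefficients $\pm1$ on this link gives the branched double cover $\Sigma(L)$, while $0$-surgery on its sublinks gives the covers of the resolutions of $\dd$. From this cube of $3$-manifolds, Ozsv\'ath and Szab\'o \cite{os} obtained their spectral sequence from Khovanov homology to Floer homology. The same cube led to odd Khovanov homology \cite{ors}; see \cite{qy} for a spectral sequence over $\zz$.

Bloom \cite{bl} proved that odd Khovanov homology is mutation invariant by building its complex from the linking matrix of $\LL(\dd,I^*)$. (For the even theory, see \cite{we,kwz}.) Using a theorem of Chmutov and Lando \cite{cl}, he also showed that two links of the form $\LL(\dd,I^*)$ with the same mod $2$ linking matrix are isotopic. His description of the complex needs no involution. It needs only a link with the following property.

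Call a link $\LL\subset S^3$ \emph{standard} if $0$-framed surgery on each sublink is a connected sum of $k\geq 0$ copies of $S^1\times S^2$. Its \emph{linking graph} has a vertex for each component and an edge for each pair with odd linking number. For $\LL(\dd,I^*)$, this is the intersection graph of the arcs, viewed as chords of the circle. We first show that the cube of a diagram has no exotic realization.

\begin{theorem}\label{thm:rigid}
A standard link with the same linking graph as $\LL(\dd,I^*)$ is isotopic to $\LL(\dd,I^*)$.
\end{theorem}

\noindent In particular, such a link is automatically strongly invertible. Recall that a \emph{circle graph} is the intersection graph of a chord diagram.

\begin{cor}\label{cor:char}
A closed oriented $3$-manifold is the branched double cover of a link in $S^3$ if and only if it is obtained by surgery with coefficients $\pm1$ on a standard link whose linking graph is a circle graph. The branch set can be chosen to have a connected alternating diagram if and only if there is such a surgery description in which linked components have opposite coefficients.
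\end{cor}

Bloom's complex makes sense for many graphs that come from no diagram, as Nikonov \cite{ni} has shown. We determine which of them come from a cube of $3$-manifolds. To a bipartite graph with biadjacency matrix $B$, associate the binary matroid on the columns of $[\,1\mid B\,]$. A different bipartition dualizes some components of this matroid. The \emph{Petersen family} consists of the seven graphs obtained from $K_6$ by $\Delta$--$Y$ and $Y$--$\Delta$ exchanges.

\begin{theorem}\label{thm:minors}
A graph is the linking graph of a standard link if and only if it is bipartite, its matroid is regular, and this matroid has no minor isomorphic to $R_{10}$, or to $M(G)$ or $M^*(G)$ for a graph $G$ in the Petersen family.
\end{theorem}

\subsection{Organization}
In Section \ref{sec:surf}, we represent every circuit and cocircuit of the matroid by a planar surface in the exterior of $\LL$. In Section \ref{sec:double}, we use these surfaces to reconstruct the exterior. A graph $\Gamma\subset S^3$ is \emph{flat} if each of its cycles bounds a disk with interior disjoint from $\Gamma$. Let $D(\Gamma)$ be the double of the exterior of $\Gamma$ along the punctured spheres that surround the vertices. We prove:

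\begin{theorem}\label{thm:flat}
If $\Gamma$ is connected and flat, then $D(\Gamma)$ is the exterior of a standard link with matroid $M(\Gamma)$. Every standard link with graphic matroid arises in this way.
\end{theorem}

\noindent Theorem \ref{thm:rigid} and Corollary \ref{cor:char} follow from the planar case. In Section \ref{sec:minors}, we rule out $R_{10}$, glue cubes along surfaces of genus at most two, and deduce Theorem \ref{thm:minors} from Seymour's decomposition of regular matroids.

\subsection{Attribution}
For one component, Theorem \ref{thm:rigid} is Gabai's Property R. The principle that an object is trivial when all of its subobjects look trivial follows Gordon \cite{go}, Scharlemann and Thompson \cite{st}, Wu \cite{wu}, and Robertson, Seymour and Thomas \cite{rst}. Theorem \ref{thm:minors} is a self-dual extension of the main theorem of \cite{rst}, which it uses. Lemma \ref{lem:disjoint} is modeled on B\"ohme's lemma \cite{bo} about disks bounded by cycles. For links built from plane graphs, see also Agol \cite{ag}.

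\section{Planar surfaces in a cube}\label{sec:surf}

We begin with the results that we use on Dehn filling. Let $X$ be a compact, orientable, irreducible $3$-manifold whose boundary is a nonempty union of tori. Write $X(s)$ for the filling along a slope $s$ on a boundary torus $T$.

\begin{itemize}
\item[(F1)] Only the unknot in $S^3$ has a surgery to $S^1\times S^2$ \cite{g3}. If a knot in a solid torus lies in no ball and has a nontrivial surgery to a solid torus, then it is a closed braid \cite{g4}.
\item[(F2)] A Thurston norm minimizing surface in $X$ that is disjoint from $T$ remains norm minimizing in $X(s)$ for all but at most one $s$ \cite[Corollary 2.4]{g2}.
\item[(F3)] Suppose $X$ is not a solid torus and $X(s)$ contains a sphere that bounds no rational homology ball. For $s'\neq s$, the manifold $X(s')$ is irreducible or has a nontrivial lens space summand \cite[Theorem 6.1]{sc}.
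\end{itemize}

We also need some facts about regular matroids \cite{tu,ox}. A subspace $U\subset\qq^n$ determines a matroid whose cocircuits are the minimal supports of nonzero vectors of $U$. The circuits are the minimal supports in $U^\perp$. The subspace is \emph{regular} if each vector of minimal support is a multiple of one with entries $0,\pm1$, and we call the latter vectors \emph{elementary}. If $B$ is totally unimodular, then the row space of $[\,1\mid B\,]$ and its orthogonal complement are regular, and reduction mod $2$ does not change the matroid. In a regular subspace, a vector with entries $0,\pm1$ is a sum of elementary vectors with disjoint supports. A regular subspace is determined by its matroid up to signs of coordinates.

Let $E$ be a compact, connected, orientable $3$-manifold bounded by $n$ tori $T_e$. Suppose each $T_e$ carries oriented curves $a_e$ and $b_e$ that meet once. For a set $A$ of indices, let $Y_A$ be the filling along $b_e$ for $e\in A$ and along $a_e$ for $e\notin A$. Let $\Lambda$ be the kernel of $H_1(\partial E;\qq)\to H_1(E;\qq)$. Let $\Lambda_a$ and $\Lambda_b$ be its intersections with the spans of the $a_e$ and of the $b_e$. We call $E$ a \emph{cube} if
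\begin{itemize}
\item[(C1)] every $Y_A$ is a connected sum of copies of $S^1\times S^2$, and
\item[(C2)] $\Lambda=\Lambda_a\oplus\Lambda_b$.
\end{itemize}
The matroid $M(E)$ is that of $\Lambda_a$. Since $\Lambda$ is Lagrangian, its circuits are the minimal supports in $\Lambda_b$. Exchanging the letters $a$ and $b$ dualizes $M(E)$. The fillings $E(a_e)$ and $E(b_e)$ are cubes, with matroids $M(E)\backslash e$ and $M(E)/e$. By uniqueness of prime decompositions, a connected summand of a cube is a cube.

\begin{lem}\label{lem:dict}
\begin{enumerate}
\item A standard link has bipartite linking graph. Its exterior is a cube, $\Lambda_a$ is regular, and $M(E)$ is the matroid of the linking graph.
\item Let $\ff$ be $\qq$ or $\zz/2$. Suppose that $E$ satisfies \textup{(C1)}, that \textup{(C2)} holds over $\ff$, and that $H_1(\partial E;\ff)$ surjects onto $H_1(E;\ff)$. Then $E$ is the exterior of a standard link whose matroid is that of $\Lambda_a$.
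\end{enumerate}
\end{lem}

\begin{proof}
(1) Each principal submatrix of the linking matrix presents a free Abelian group, so its determinant is $0$ or $\pm1$. The $2\times2$ case shows that all linking numbers are $0$ or $\pm1$. A shortest odd cycle in the linking graph would give determinant $\pm2$. So the graph is bipartite, with parts $I$ and $J$ and off-diagonal block $B$. The square of each minor of $B$ is, up to sign, a principal minor of the linking matrix. Thus $B$ is totally unimodular. In terms of meridians and longitudes, set $(a_i,b_i)=(\lambda_i,\mu_i)$ for $i\in I$ and $(a_j,b_j)=(-\mu_j,\lambda_j)$ for $j\in J$. Then $\Lambda$ has the basis
\begin{align}\label{eqn:basis}
a_i+\sum_{j\in J}B_{ij}a_j\quad(i\in I),\qquad b_j-\sum_{i\in I}B_{ij}b_i\quad(j\in J).
\end{align}

(2) Let $I$ be a basis of the matroid of $\Lambda_a$, with complement $J$. After reorienting the $b_e$, the Lagrangian $\Lambda$ has a basis of the form \eqref{eqn:basis} over $\ff$. Hence $H_1(Y_I;\ff)=0$, and $Y_I=S^3$ by (C1). The curves $a_i$ and $b_j$ frame the cores of the filling. By \eqref{eqn:basis}, the linking matrix over $\ff$ has zero diagonal blocks, and its off-diagonal block is $B$ up to signs. By (C1), each framing is $0$ or $\pm1$, so it is $0$.
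\end{proof}

\begin{lem}\label{lem:irr}
Let $E$ be an irreducible cube with $n\geq1$. Unless $E$ is a solid torus, one of $E(a_e)$ and $E(b_e)$ is irreducible, for each $e$. Moreover, $E$ is the exterior of a standard link.
\end{lem}

\begin{proof}
By (C1), a cube has no rational homology sphere summand other than $S^3$. So the first claim follows from (F3). Suppose a nonzero class in $H^1(E;\qq)$ vanishes on $\partial E$. It extends over every filling, and a solid torus has no such class. Applying the first claim $n$ times gives an irreducible $Y_A$ with $b_1>0$, contrary to (C1). Therefore Lemma \ref{lem:dict}(2) applies.
\end{proof}

Thus every cube is a connected sum of copies of $S^1\times S^2$ and exteriors of nonsplit standard links. In particular, $\Lambda_a$ and $\Lambda_b$ are always regular.

Let $z$ be an elementary vector of $\Lambda_a$ or $\Lambda_b$, with support $C$. A \emph{panel} for $z$ is a connected, planar, properly embedded surface with oriented boundary $z$, consisting of one curve on each $T_e$ with $e\in C$. A panel is incompressible, since a compression would produce a vector of smaller support.

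\begin{prop}\label{prop:panel}
In an irreducible cube, every elementary vector $z$ has a panel $P$. If $z\in\Lambda_a$ has full support and $n\geq2$, then $E\cong P\times S^1$ with the $b_e$ as fibers. The same holds with $a$ and $b$ exchanged.
\end{prop}

\begin{proof}
We use induction on $n$, and assume by symmetry that $z\in\Lambda_a$. By Lemma \ref{lem:irr}, $z$ is the boundary of a unique class in $H_2(E,\partial E;\zz)$. Represent this class by a norm minimizing surface $S$ with one boundary curve on $T_e$ for each $e\in C$, and no others. Since $C$ is minimal, one component $P$ of $S$ contains the whole boundary.

Suppose first that some $e$ lies outside $C$. By (F2), $S$ is norm minimizing in a cube $E'$ equal to $E(a_e)$ or $E(b_e)$. There $z$ is a sum of elementary vectors whose supports $C_i$ partition $C$. By induction, each has a panel in a prime summand of $E'$. The sum of these panels differs from $[S]$ by a sum of spheres. So the norm of $S$ is at most
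\[
\sum_i\max(|C_i|-2,0)\leq\max(|C|-2,0).
\]
As $P$ has $|C|$ boundary components, it is planar.

Now suppose that $z$ has full support. If $n=1$, then $E$ is a solid torus by (F1). If $n=2$, then $E$ is the exterior of a standard link $K_1\cup K_2$ with linking number $\pm1$. By (F1), the exterior $V$ of $K_2$ is a solid torus. The result of $0$-surgery on $K_1\subset V$ has both $S^3$ and $S^1\times S^2$ as fillings, so it too is a solid torus. Hence $K_1$ is a closed $1$-braid in $V$, and $E\cong T^2\times[0,1]$, as required.

Finally, let $n\geq3$. Since $\Lambda_a$ is spanned by $z$, each pair $\{e,f\}$ is a circuit. By the first case, there is an annulus from $b_e$ to $b_f$. A neighborhood of the union of this annulus with $T_e$ and $T_f$ is the product of a pair of pants and a circle, and filling it along $a_e$ yields $T^2\times[0,1]$. So the complement of the neighborhood is homeomorphic to $E(a_e)$. This complement is irreducible, and by induction it is a product with the $b$ curves as fibers. The two fibrations match, so $E$ is a trivial circle bundle over a planar surface. The incompressible surface $P$ is isotopic to a horizontal one, and it is a section because $a_e$ meets $b_e$ once.
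\end{proof}

It follows that \emph{the matroid of an irreducible cube is connected}. Otherwise, choose $e$ and $f$ in different components, and use Lemma \ref{lem:irr} to fill the other tori while preserving irreducibility. In the result, $e$ is a loop or a coloop, so its panel is a disk. An irreducible manifold with a compressible boundary torus is a solid torus, but this one has two boundary components.

We next make panels disjoint. Two elementary vectors of $\Lambda_a$ are a \emph{modular pair} if they form a basis for the vectors of $\Lambda_a$ supported in the union of their supports, and likewise for $\Lambda_b$. For a set $U$ of vertices in an oriented graph, let $\delta(U)$ be the signed sum of the edges leaving $U$. The vectors $\delta(v)$ are the \emph{stars}, and they span the cut space.

\begin{lem}\label{lem:disjoint}
Let $E$ be an irreducible cube with $n\geq2$.
\begin{enumerate}
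\item Any pairwise modular family in $\Lambda_a$, or in $\Lambda_b$, has pairwise disjoint panels.
\item If $M(E)$ is graphic, then $\Lambda_a$ is the cut space of a connected oriented graph whose stars have pairwise disjoint panels.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ and $P'$ be transverse panels for vectors $z$ and $z'$ of the family. Their boundary curves are parallel, and we keep them disjoint. A curve $c\subset P\cap P'$ cuts each panel in two. Orient $c$, and let $x+c$ and $y+c$ be the boundaries of the halves of $P$ and $P'$ that induce this orientation. Here $x$ and $y$ are partial sums of $z$ and $z'$. Put $w=x-y$, which lies in $\Lambda$. There are two ways to exchange halves along $c$. They produce pairs of immersed planar surfaces with boundaries
\begin{align}\label{eqn:exch}
(z'+w,\ z-w)\qquad\text{and}\qquad(w,\ z-z'-w).
\end{align}

In case (1), $w=\alpha z+\beta z'$. Each of the two supports has an element outside the other, so $\alpha\in\{0,1\}$ and $\beta\in\{0,-1\}$. In all four cases, one pair in \eqref{eqn:exch} is $(z,z')$ up to order and signs.

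In case (2), $\Lambda_a$ is the cut space of a connected oriented graph $G$. This graph has no loops or cut vertices because its matroid is connected, so its stars are elementary. Let $z=\delta(u)$ and $z'=\delta(v)$, and write $w=\sum_p h(p)\delta(p)$. The function $h$ is constant on each component $U$ of $G-u-v$, and $U$ is adjacent to both $u$ and $v$. Comparing with $w=x-y$ gives
\[
h(u)-h(U)\in\{0,1\},\quad h(U)-h(v)\in\{0,1\},\quad h(u)-h(v)\in\{0,1,2\}.
\]
If $h(u)-h(v)$ is $0$ or $2$, then $w$ is $0$ or $z-z'$, and the first pair in \eqref{eqn:exch} consists of $z$ and $z'$. Otherwise $w=\delta(\{u\}\cup W)$ for a union $W$ of components, and the second pair is $\delta(\{u\}\cup W)$, $-\delta(\{v\}\cup W)$. Up to sign, these are the stars of $u$ and $v$ after a Whitney twist of $W$, which exchanges its attachments to $u$ and $v$. The twisted graph can be oriented to have the same cut space, and its other stars are unchanged up to sign.

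So in both cases one of the exchanges preserves the family of vectors, if we allow twists in case (2). It also preserves the total size of the supports, so no boundary curves cancel.

We now add the vectors one at a time. Suppose all panels but one are pairwise disjoint, and call that one $P$. Minimize the number of intersection curves over all such configurations, allowing any choice of the exceptional member and, in case (2), any twists at pairs of the vertices under consideration. By incompressibility and innermost disks, no intersection curve bounds a disk in a panel.

If any curve remains, choose one, $c\subset P\cap P'$, that cuts off a half of $P$ containing no others. Perform the exchange found above. The new surface containing that half is an embedded panel, disjoint from the remaining panels. The other new surface $R$ may have double curves, and we remove them by oriented cut and paste. The result is assembled from subsurfaces of $P$ and $P'$, none of them a disk, so each component has $\chi\leq0$. By minimality of support, one component contains the entire boundary. Its Euler characteristic is at least $\chi(R)$, so it is a panel. We have removed $c$ and created no intersections, a contradiction.
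\end{proof}

\section{Doubles of flat graphs}\label{sec:double}

We use three theorems on spatial graphs.
\begin{itemize}
\item[(G1)] A graph in $S^3$ is flat if and only if the complement of every subgraph has free fundamental group \cite{rst}.
\item[(G2)] A graph has a flat embedding if and only if it has no minor in the Petersen family \cite{rst}.
\item[(G3)] A flat embedding of a planar graph lies in a $2$-sphere \cite{wu}.
\end{itemize}

The boundary of the exterior of a graph $\Gamma\subset S^3$ consists of a punctured sphere for each vertex and an annulus for each edge. In $D(\Gamma)$, the annulus of an edge $e$ doubles to a torus $T_e$. Let $a_e$ be the meridian of the edge, and let $b_e$ be the double of a spanning arc of the annulus. The reflection of $D(\Gamma)$ preserves both slopes.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\Gamma$ be connected and flat. Filling $D(\Gamma)$ along $a_e$ restores the tube around $e$ in both halves. Filling along $b_e$ amounts to gluing the halves along the annulus of $e$. So $Y_A$ is the double, along its whole boundary, of the exterior of the spanning subgraph with edge set $A$. By (G1), this exterior is a connected sum of handlebodies and balls, which proves (C1). If $A$ is a spanning tree, then $Y_A=S^3$, so the boundary of $D(\Gamma)$ generates its first homology. The punctured spheres show that $\Lambda_a$ contains the cut space. The doubles of the disks bounded by cycles show that $\Lambda_b$ contains the cycle space. These have total dimension $n$, so (C2) holds, and Lemma \ref{lem:dict}(2) applies.

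Conversely, let $E$ be the exterior of a standard link with graphic matroid. We find a homeomorphism $E\cong D(\Gamma)$ that respects all of the slopes $a_e$ and $b_e$. Joining two flat graphs at a vertex, from opposite sides of a sphere, gives a flat graph whose double is the connected sum of their doubles. So we may assume that $E$ is irreducible. If $n=1$, then $E$ is a solid torus and $\Gamma$ is an edge or an unknotted loop.

For $n\geq2$, Lemma \ref{lem:disjoint} gives a graph $G$, say with $m$ vertices, and disjoint panels $P_v$ for its stars. In $Y_\emptyset$, these cap off to $m$ disjoint spheres. They span $H_2(Y_\emptyset;\qq)\cong\Lambda_a$, and the only relation is that their sum vanishes. Hence they cut $Y_\emptyset$ into two pieces, each adjacent to every sphere once. The dual graph accounts for all of $b_1(Y_\emptyset)=m-1$, so by (C1) each piece is $S^3$ minus $m$ balls. The core of the filling of $T_e$ meets only the spheres of the two ends of $e$, once each, and so it has one arc in each piece. Therefore the $P_v$ cut $E$ into the exteriors $H_\pm$ of two embeddings $\Gamma_\pm$ of $G$.

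Give each $T_e$ a product structure in which the curves $\partial P_v$ and $b_e$ are coordinate circles. Define $\iota:\partial H_+\to\partial H_-$ to be the identity on each $P_v$, and on each $T_e$ the reflection that preserves the $b$ circles. It remains to show that $\Gamma_+$ is flat and that $\iota$ extends to a homeomorphism $H_+\to H_-$.

Let $C$ be a cycle of $G$, and let $Q$ be a panel for it, bounded by $b$ circles. Consider a closed curve of $Q\cap P_v$. Gluing a half of $P_v$ to a half of $Q$ along it gives an element $x\pm y\in\Lambda$, with $x$ a partial sum of $\partial P_v$ and $y$ a partial sum of $\partial Q$. By (C2), $x\in\Lambda_a$ and $y\in\Lambda_b$. By minimality of supports, the curve bounds a disk in both panels. So we may remove all closed curves by altering $Q$ along innermost disks.

Now $Q\cap P_v$ is empty for $v\notin C$. For $v\in C$, it has just two endpoints, so it is an arc joining the boundary components that correspond to the two edges of $C$ at $v$. These arcs join the boundary components of the planar surface $Q$ in one cycle. They therefore cut $Q$ into two disks $Q_\pm\subset H_\pm$, and $\iota(\partial Q_+)=\partial Q_-$. Each $Q_\pm$ extends through the neighborhood of $\Gamma_\pm$ to a disk bounded by $C$. Thus $\Gamma_\pm$ are flat, and by (G1) the $H_\pm$ are handlebodies, of genus $g=n-m+1$.

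Consider the closed manifold $Z=H_+\cup_\iota H_-$. For each cycle $C$, it contains the sphere $Q_+\cup Q_-$, whose intersection numbers with the curves $a_e$ recover $C$. These spheres span a subspace of $H_2(Z;\qq)$ of dimension at least $g$. So $Z$ has at least $g$ summands $S^1\times S^2$, and we have surjections
\[
F_g\cong\pi_1(H_\pm)\twoheadrightarrow\pi_1(Z)\twoheadrightarrow F_g.
\]
Free groups of finite rank are Hopfian, so both maps $\pi_1(H_\pm)\to\pi_1(Z)$ are isomorphisms. Hence a curve on $\partial H_+$ is null-homotopic in $H_+$ exactly when its image is null-homotopic in $H_-$. By Dehn's lemma, $\iota$ extends over a complete system of meridian disks, and then over the remaining ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\Gamma$ be the black graph of a connected diagram $\dd$. The exterior of $\LL(\dd,I^*)$ is the double cover of the complement of the crossing balls, branched along the remaining strands. Cutting it along the preimages of the black regions leaves two copies of the exterior of $\Gamma$. The top of each region in one copy is glued to the bottom of that region in the other. After reflecting one copy in the projection sphere, we see that this is $D(\Gamma)$. The slopes $a_e$ and $b_e$ give the two resolutions at the crossing $e$, and the one-circle resolutions correspond to the spanning trees.

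Now let $\LL$ be standard, with the same linking graph as $\LL(\dd,I^*)$. With the matching bipartition, its matroid is $M(\Gamma)$. By Theorem \ref{thm:flat}, its exterior is $D(\Gamma')$ for a flat graph with this matroid. By Whitney's planarity criterion, $\Gamma'$ is planar, and by (G3) it lies in a sphere. So it is the black graph of a connected diagram $\dd'$. The meridians of $\LL$ specify a spanning tree, and hence a one-circle resolution $\dd'(J^*)$, with $(S^3,\LL)\cong(S^3,\LL(\dd',J^*))$. Using the reflection of the double if necessary, we may assume that this homeomorphism preserves orientation, so the links are isotopic. Finally, $\dd'(J^*)$ and $\dd(I^*)$ have the same intersection graph. By \cite[Section 4]{bl}, $\LL(\dd',J^*)$ is isotopic to $\LL(\dd,I^*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
By \cite[Section 4]{bl}, $\Sigma(L)$ is surgery on $\LL(\dd,I^*)$, with coefficient $+1$ or $-1$ according to whether $I^*$ takes the $0$- or the $1$-resolution of the crossing. The diagram is alternating exactly when the arcs inside the circle all receive one sign and those outside receive the other. Linked arcs lie on opposite sides. This proves necessity.

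Conversely, choose a chord diagram for the given linking graph, which is bipartite by Lemma \ref{lem:dict}. Draw one class of chords inside the circle and the other outside. In the alternating case, use the classes given by the signs. Replace each chord by the crossing that yields its prescribed sign. This gives a connected diagram $\dd$, and Theorem \ref{thm:rigid} identifies the given link with $\LL(\dd,I^*)$.
\end{proof}

\section{Excluded minors}\label{sec:minors}

Call a matroid \emph{realizable} if it is the matroid of a standard link. By Lemma \ref{lem:irr}, this is the same as being the matroid of a cube. So the realizable matroids are closed under minors and duality, and connected sum shows that they are closed under direct sum.

\begin{prop}\label{prop:r10}
The matroid $R_{10}$ is not realizable.
\end{prop}

\begin{proof}
The row space of the unsigned vertex-edge incidence matrix of $K_5$ is regular, with matroid $R_{10}$. Its circuits are the $4$-cycles and the unions of two triangles sharing exactly one vertex. Suppose $E$ realizes $R_{10}$. As the matroid is connected, we may take $E$ irreducible. Index its boundary tori by the edges $ij$ of $K_5$, and orient the $a_{ij}$ so that $\Lambda_a$ is spanned by the elementary vectors
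\[
s_i=\sum_{j\neq i}a_{ij},\qquad i=1,\dots,5.
\]

A vector $\sum\alpha_ks_k$ supported on the edges at $i$ and $j$ vanishes on the triangle spanned by the other three vertices. This forces those three coefficients to vanish, so the $s_i$ are pairwise modular. The $4$-cycles are pairwise modular as well. Indeed, two of them always share an edge, and their union is $K_4$, $K_{2,3}$, or a graph with seven edges. These have ranks $4$, $4$ and $5$, so each has nullity two. By Lemma \ref{lem:disjoint}, we may choose disjoint panels $P_i$ for the $s_i$, and disjoint panels for the fifteen $4$-cycles. Make the two families transverse, with boundaries meeting minimally.

The surface $P_i$ is an oriented sphere with four holes, which we label by the indices $j\neq i$. The panel of a $4$-cycle through the edges $ij$ and $il$ meets $P_i$ in exactly one arc, from hole $j$ to hole $l$. We ignore closed curves. There are two such $4$-cycles for each pair $\{j,l\}$, and all twelve arcs are disjoint. Choosing one arc for each pair embeds $K_4$ in the sphere. Each remaining arc lies in a triangular face, so the two arcs for each pair are parallel, and adjacent at both ends.

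Let $(p,q,r)$ be the cyclic order in which the arcs leading to the other three holes appear along the oriented boundary of hole $j$. By the symmetry of the tetrahedron, the sign $\epsilon_i$ of the permutation $(i,j,p,q,r)$ does not depend on $j$.

Now fix an edge $ij$, and let $p,q,r$ be the other vertices. The six $4$-cycles through $ij$ have the form $i,j,k,l$, and we label them by the ordered pairs $(k,l)$. Their panels meet $T_{ij}$ in six parallel curves. Both $\partial P_i$ and $\partial P_j$ cross these curves in the direction of $a_{ij}$, and so they see the same cyclic order. From $P_i$ we know that pairs with the same $l$ are adjacent in this order. From $P_j$ we know that pairs with the same $k$ are adjacent. Up to reversal, the order is therefore
\[
(p,q),\ (r,q),\ (r,p),\ (q,p),\ (q,r),\ (p,r).
\]
The first and second entries both have cyclic order $(p,r,q)$. Thus the cyclic order at hole $j$ of $P_i$ equals the cyclic order at hole $i$ of $P_j$, and $\epsilon_i=-\epsilon_j$. This cannot hold for all pairs among three indices.
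\end{proof}

Let $M_1$ and $M_2$ be binary matroids whose ground sets meet in $t$. Their \emph{sum} along $t$ is the binary matroid on the elements outside $t$ whose cycles are the symmetric differences $C_1\triangle C_2$, where $C_i$ is a cycle of $M_i$ and $C_1\cap t=C_2\cap t$. Here a cycle is any element of the mod $2$ span of the circuits. By linear algebra, the cocycles of the sum have the same description. In a \emph{$2$-sum}, $t$ is one element, which is not a loop or coloop of either matroid. In a \emph{$3$-sum}, $t$ is a $3$-element circuit of both and contains no cocircuit of either.

\begin{prop}\label{prop:sums}
A $2$-sum or $3$-sum of realizable matroids is realizable.
\end{prop}

We first describe the piece to be removed in a $3$-sum. Let $t=\{1,2,3\}$ be a circuit in a cube $E$, with panel $Q$. Let $N$ be a regular neighborhood of $Q\cup T_1\cup T_2\cup T_3$, let $F$ be its genus two boundary component, and let $E^\circ$ be the closure of $E-N$. For $J\subset t$, let $N_J$ be the filling of $N$ along $b_j$ for $j\in J$ and along $a_j$ otherwise. Then $N_\emptyset\cong Q\times[0,1]$. Let $\gamma_1,\gamma_2,\gamma_3\subset F$ be the components of $\partial Q\times\{\frac12\}$. We recover $N$ from $N_\emptyset$ by drilling out a pushed-in copy of each $\gamma_j$, with meridian $a_j$ and surface framing $b_j$. In particular, $N$ and its curves do not depend on $E$.

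\begin{lem}\label{lem:fill}
Fill each torus of $E^\circ$ along $a_e$ or $b_e$. The result is the connected sum of some $N_J$ with copies of $S^1\times S^2$, by a homeomorphism that is the identity on $F$.
\end{lem}

\begin{proof}
Let $A$ be the set of elements to be filled along $b_e$. Choose $A'\subset A$ maximal such that $t$ is a circuit of $M(E)/A'$. Perform all the fillings except those in $A-A'$. In the resulting cube, $t$ is a circuit, and every other element is a nonloop in the span of $t$. Since the matroid is binary, each is parallel to an element of $t$.

For any such cube, we claim that $E^\circ$ is obtained from $N_\emptyset$ by drilling out pushed-in copies of the $\gamma_j$, with meridians $a_e$ and surface framings $b_e$, and adding summands $S^1\times S^2$. We use induction on the number of elements. The matroid is connected, so no sphere separates boundary components of $E^\circ$. Splitting off closed summands, which are copies of $S^1\times S^2$, we may assume that $E^\circ$ is irreducible. Since the panel $Q$ is incompressible, $E$ is then irreducible too.

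If $t$ is the whole ground set, then by Proposition \ref{prop:panel} the cube is a product with the $a_j$ as fibers, and after an isotopy $Q$ is a section. So $E^\circ\cong Q\times[0,1]$. Take two arcs that cut $Q$ into a disk. The vertical annulus over each arc meets $F$ in a single curve, which bounds a disk in $E^\circ$ and a disk in $N_\emptyset$. These two curves form a complete meridian system for both handlebodies, so the identity of $F$ extends.

Otherwise, choose $e\notin t$. By Proposition \ref{prop:panel}, an annulus joins $b_e$ to some $b_j$. We may assume that it meets $Q$ only in closed curves that are essential in both. Each of these is parallel in $Q$ to a boundary component. The part of the annulus between $T_e$ and its first meeting with $N$ is thus an annulus in $E^\circ$ from $b_e$ to one of the curves $\gamma_k$. Since $a_e$ meets $b_e$ once, $E^\circ$ is obtained from $E^\circ(a_e)$ by drilling out a pushed-in copy of $\gamma_k$, with the stated meridian and framing. This proves the claim.

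It remains to fill along the surface framings. Doing so on $r\geq1$ parallel copies of $\gamma_j$ is the same as doing so on one copy and adding $r-1$ summands $S^1\times S^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sums}]
Let $E_1$ and $E_2$ be exteriors of standard links with matroids $M_1$ and $M_2$. We verify the hypotheses of Lemma \ref{lem:dict}(2) over $\zz/2$ for a glued manifold $E$. All homology below has these coefficients.

For a $3$-sum, identify the two copies of $N$, and put $E=E_1^\circ\cup_FE_2^\circ$. By Lemma \ref{lem:fill} for $E_2$, each filling of $E$ is the connected sum of a filling of $E_1$ with copies of $S^1\times S^2$. This proves (C1).

Let $m_{jk}\subset F$ bound the product disk in $N_\emptyset$ over an arc from hole $j$ to hole $k$ of $Q$. The group $H_1(N)$ is generated by the $a_j$ and $b_j$, with the one relation $b_1+b_2+b_3=0$. The map $H_1(F)\to H_1(N)$ sends $\gamma_j$ to $b_j$ and $m_{jk}$ to $a_j+a_k$, so it is injective. By Mayer--Vietoris, so is $H_1(E_i^\circ)\to H_1(E_i)$. Hence, for a cycle $C$ and a cocycle $C^*$ of $M_i$, we have in $H_1(E_i^\circ)$
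\[
\sum_{e\in C-t}b_e=\sum_{j\in C\cap t}\gamma_j,\qquad
\sum_{e\in C^*-t}a_e=
\begin{cases}
m_{jk}&\text{if }C^*\cap t=\{j,k\},\\
0&\text{if }C^*\cap t=\emptyset.
\end{cases}
\]
Adding these relations for $i=1,2$ shows that, for $E$, the space $\Lambda_b$ contains the cycles of the sum and $\Lambda_a$ contains its cocycles. By dimension, both containments are equalities and (C2) holds.

By duality, classes in $H^1(E_i)$ that vanish on the tori outside $t$ correspond to vectors of $\Lambda$ supported in $t$. Since $t$ is a circuit containing no cocircuit, the only nonzero such class is dual to $Q$. So those tori generate the kernel of this class, which contains $H_1(E_i^\circ)$. They therefore generate $H_1(E_i^\circ)$. As $F$ is connected, $\partial E$ generates $H_1(E)$.

For a $2$-sum along $t=\{f\}$, glue $E_1$ to $E_2$ along $T_f$, matching $a_f$ with $a_f$ and $b_f$ with $b_f$. Filling the other tori of $E_2$ gives a cube with one element. This is a solid torus with meridian $a_f$ or $b_f$, summed with copies of $S^1\times S^2$, which proves (C1). Adding the relations in $H_1(E_1)$ and $H_1(E_2)$ identifies $\Lambda$ as before. Since $f$ is not a loop or coloop, the other tori generate $H_1(E_i)$, and so $\partial E$ generates $H_1(E)$.
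\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
By Lemma \ref{lem:dict}, the linking graph of a standard link is bipartite with regular matroid. All minors of this matroid are realizable, so none is $R_{10}$. Suppose $M(G)$ or $M^*(G)$ were realizable for a graph $G$ in the Petersen family. By duality and Theorem \ref{thm:flat}, some flat graph would have matroid $M(G)$. Since $G$ is $3$-connected, this graph is $G$ by Whitney's $2$-isomorphism theorem, contradicting (G2).

Conversely, let $M$ be regular with none of the fifteen minors. Seymour's theorem \cite{se} (see \cite[Chapter 13]{ox}) states that $M$ is built by direct sums, $2$-sums and $3$-sums from matroids that are graphic, cographic, or isomorphic to $R_{10}$, each isomorphic to a minor of $M$. By hypothesis and (G2), each piece is the matroid of a connected flat graph or the dual of one. By Theorem \ref{thm:flat} and Proposition \ref{prop:sums}, $M$ is realizable. One side $I$ of the given bipartite graph is a basis of $M$. As in the proof of Lemma \ref{lem:dict}(2), the cores of the filling $Y_I=S^3$ form a standard link with the given linking graph.
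\end{proof}

\begin{rem}
A regular matroid with at most eight elements is the matroid of a planar graph. So every standard link with at most eight components has the form $\LL(\dd,I^*)$. The double of a flat $K_{3,3}$ gives one with nine components that does not.

An internally $4$-connected regular matroid is graphic, cographic, or $R_{10}$. For these matroids, Theorem \ref{thm:flat} and Proposition \ref{prop:r10} describe all standard links. For a matroid that mixes nonplanar graphic and cographic pieces, we have settled existence but have not classified the links up to isotopy. To do so by these methods, one would have to show that every such cube splits as in Proposition \ref{prop:sums}.
\end{rem}

\end{document}
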